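\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\lo}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{assumption}[theorem]{\bf Assumption}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\begin{document}
\title{Castelnuovo inequalities for 3-folds of Albanese dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a minimal 3-fold of general type whose Albanese fiber is a nonhyperelliptic curve of genus $g$. We prove the optimal inequality $K_X^3\ge\frac{124}{15}\chi(\omega_X)$. For $g\ge7$ we prove the Severi inequality $K_X^3\ge12\chi(\omega_X)$, which fails in each smaller genus. We find the best constant for every genus except $g=5$, where we give upper and lower bounds.
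\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are complex and projective. By the \emph{Albanese fiber} of a variety we mean a connected component of a general fiber of its Albanese map. This paper concerns the way in which the Albanese fiber controls the ratio between the canonical volume and the Euler characteristic.

For an irregular minimal surface $S$ of general type there are three classical bounds:
\begin{itemize}
\item[(1)] $K_S^2\ge2\chi(\omega_S)$ always (Noether type, \cite{Bo});
\item[(2)] $K_S^2\ge3\chi(\omega_S)$ when the Albanese fiber is a nonhyperelliptic curve (Castelnuovo type, \cite{Ho});
\item[(3)] $K_S^2\ge4\chi(\omega_S)$ when the Albanese fiber is a point (Severi, \cite{Pa}).
\end{itemize}
The second bound improves as the genus grows. See Konno \cite{Kon} for small genus, and Lu and Zuo \cite{LZ} for large genus.

Now let $X$ be an irregular minimal 3-fold of general type. In Albanese dimension three, the Severi inequality $K_X^3\ge12\chi(\omega_X)$ is due to Barja \cite{Ba} and Zhang \cite{Zh2}. In Albanese dimension one, the optimal bound $K_X^3\ge\frac43\chi(\omega_X)$ is due to Hu and Zhang \cite{HZ1,HZ2}.

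In Albanese dimension two the fiber is a curve of genus $g\ge2$. For Gorenstein $X$, Zhang \cite[Theorem 1.3]{Zh1} proved that $K_X^3\ge4\chi(\omega_X)$ (see also \cite{Ba}), and that $K_X^3\ge6\chi(\omega_X)$ unless the fiber is hyperelliptic with $g\le5$. He later removed the Gorenstein hypothesis and obtained
\begin{equation}\label{zhang}
K_X^3\ge12\,\frac{g-1}{g+1}\,\chi(\omega_X)
\end{equation}
in \cite[Theorem 1.2]{Zh3}. This is the strongest bound that we know of in the literature; related inequalities are in \cite{BPS,Ji}. It does not distinguish hyperelliptic fibers from the others, so it leaves the following question open.

\begin{ques}
What is the optimal Castelnuovo inequality for 3-folds whose Albanese fiber is a nonhyperelliptic curve of genus $g$?
\end{ques}

Our main result answers it for all $g\ne5$. The 3-folds need not be Gorenstein.

\begin{theorem}\label{main}
Let $X$ be a minimal 3-fold of general type whose Albanese fiber is a nonhyperelliptic curve of genus $g$. Then
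$$K_X^3\ge c_g\,\chi(\omega_X),$$
where
$$c_3=\frac{124}{15},\qquad c_4=\frac{342}{35},\qquad c_5=\frac{32}{3},\qquad c_6=\frac{380}{33},\qquad c_g=12\quad(g\ge7).$$
For each $g\neq5$, equality is attained by a smooth $X$. For $g=5$ there is a smooth $X$ with $K_X^3=\frac{623}{55}\chi(\omega_X)$.
\end{theorem}

For comparison, the coefficients in \eqref{zhang} for $g=3,\dots,7$ are $6,\frac{36}5,8,\frac{60}7,9$, and they never reach $12$. Theorem \ref{main} says in particular that the Severi inequality extends to nonhyperelliptic Albanese fibers exactly when $g\ge7$.

The hyperelliptic case needs only the easier half of the method. We include it in order to put \cite[Theorem 1.3]{Zh1} in sharp form.

\begin{theorem}\label{hyp}
If the Albanese fiber of a minimal 3-fold $X$ of general type is a hyperelliptic curve of genus $g$, then
$$K_X^3\ge\frac{12(g-1)(4g^2-2g+1)}{g(4g^2-1)}\,\chi(\omega_X).$$
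Equality is attained for each $g\ge2$.
\end{theorem}

These coefficients increase with $g$, and the first four are $\frac{26}5,\frac{248}{35},\frac{57}7,\frac{1456}{165}$. An example with ratio $\frac{26}5$ was found by Hu; see \cite[\S9]{Zh3}. Since $\frac{57}7<\frac{124}{15}<\frac{1456}{165}$, we obtain the following.

\begin{coro}
A minimal 3-fold $X$ of general type and of Albanese dimension two satisfies $K_X^3\ge\frac{26}5\chi(\omega_X)$. Unless its Albanese fiber is hyperelliptic of genus at most $4$, it satisfies $K_X^3\ge\frac{124}{15}\chi(\omega_X)$. Both constants and the list of exceptions are optimal.
\end{coro}

\begin{remark}
We have not determined the best constant for nonhyperelliptic fibers of genus $5$. Theorem \ref{main} only places it between $\frac{32}3\approx10.67$ and $\frac{623}{55}\approx11.33$.
\end{remark}

Here is the plan of the proof. We expand pluricanonical sections along a very general fiber $C$ and take leading terms, as in the theory of Okounkov bodies \cite{LM,BC}. Each ray in the plane of exponents gives a filtration of the canonical ring of $C$. Its jumps $\mu_i$ on $H^0(K_C)$ replace the Harder--Narasimhan slopes of Xiao's method \cite{Xi}. After Pardini's covering trick \cite{Pa}, the average of $\frac12\sum\mu_i^2$ over the rays bounds $\chi(\omega_X)$ from above.

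We then bound $K_X^3$ from below by two averages. The first uses the fact that the filtrations respect Wronskians. The second comes from products of two canonical sections. The theorem follows from a convex combination of the two, with coefficients that do not depend on the ray. The idea of combining Xiao's method with the multiplication map comes from the work on fibered surfaces in \cite{Kon,LZ}.

Section 3 treats filtrations of canonical rings. Section 4 contains the inequalities on a single curve, and Section 5 transfers them to fibered 3-folds. In Section 6 we finish the proofs and construct the examples.

\section{Notations}
A minimal 3-fold has $\mathbb Q$-factorial terminal singularities and nef canonical class. Thus $K_X^3=\vol(K_X)$ and $\chi(\omega_X)$ can be computed on any smooth model. We write $q(X)=h^1(\mathcal O_X)$.

Let $C$ be a smooth curve of genus $g\ge2$. Put $R_n=H^0(C,nK_C)$ and $U=2g-1$. A \emph{weighted basis} is a basis $\omega_1,\dots,\omega_g$ of $R_1$ together with real numbers $\mu_1\ge\dots\ge\mu_g\ge0$. We attach to it the following data.
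\begin{itemize}
\item $|\mu|^2=\sum\mu_i^2$.
\item $V_i$ is the span of $\omega_1,\dots,\omega_i$, and $d_i$ is the degree of its moving part. So $0=d_1\le\dots\le d_g=2g-2$.
\item The \emph{weight} of a pair $(a,b)$, or of the product $\omega_a\omega_b$, is $\mu_a+\mu_b$. We denote by $\rho(t)$ the dimension of the span of the products of weight at least $t$, and put
$$N=\int_0^\infty2t\rho(t)\,dt.$$
\item A \emph{majorant} is a continuous, concave, nondecreasing function $\phi\colon[0,U]\to[0,\infty)$ with $\phi(U-d_i)\ge\mu_i$ for all $i$. Note that $\phi(u)/u$ is nonincreasing. We put
$$v(\phi)=3\int_1^U\phi(u)^2\,du.$$
\end{itemize}
For spaces of sections $V$ and $V'$, the span of the products is denoted by $VV'$.

\section{Preliminaries}
Recall that $r$ elements of $R_n$ have a Wronskian in $R_{rn+\binom r2}$. It does not vanish at a point where the $r$ elements have orders $0,1,\dots,r-1$.

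Consider decreasing, left continuous filtrations $(F^tR_n)_{t\ge0}$ of the spaces $R_n$ such that:
\begin{itemize}
\item[(F1)] $F^0R_1=R_1$, and $F^tR_1=0$ for $t\gg0$;
\item[(F2)] $F^tR_n\cdot F^{t'}R_{n'}\subset F^{t+t'}R_{n+n'}$;
\item[(F3)] $\Wr(F^{t_1}R_n,\dots,F^{t_r}R_n)\subset F^{t_1+\dots+t_r}R_{rn+\binom r2}$.
\end{itemize}
Choose a weighted basis such that $F^tR_1$ is spanned by the $\omega_i$ with $\mu_i\ge t$. Put
$$\delta(t)=\liminf_{n\to\infty}\frac1n\dim F^{nt}R_n.$$

We have $F^0R_3=R_3$. If $C$ is nonhyperelliptic, this is Max Noether's theorem. If $C$ is hyperelliptic, then $R_1^3$ and the Wronskians of pairs in $R_1$ span the two eigenspaces of the involution, of dimensions $3g-2$ and $2g-3$.

On a fibered surface, statements like the next lemma come from adjunction on horizontal curves. Here (F3) takes the place of adjunction.

\begin{lemma}\label{free}
If $0\le t<\mu_i/(U-d_i)$, then $F^{nt}R_n$ is base point free for sufficiently divisible $n$.
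\end{lemma}

\begin{proof}
Since $V_i^n\subset F^{nt}R_n$, we only have to remove the finitely many base points of $V_i$. Let $P$ be one of them, and let $\omega\in V_i$ be general. Its order $m$ at $P$ satisfies $1\le m\le U-d_i-1$.

Let $\tau_0\ge0$ be the supremum of the $\tau$ for which some $F^{l\tau}R_l$ contains an element $x$ with $x(P)\ne0$. It suffices to show that $\tau_0\ge\mu_i/(m+1)$, and we may assume that $\tau_0$ is finite.

Fix such $\tau$, $l$ and $x$. As $F^0R_3$ is very ample, there are $z_c\in F^0R_{3lm}$ of order $c$ at $P$ for $0\le c<lm$. For $h\ge1$, the $r=hlm$ sections
$$x^{h-j}\omega^{lj}z_c\in R_{hl+3lm}\qquad(0\le j<h,\ 0\le c<lm)$$
have orders $0,\dots,r-1$ at $P$. So their Wronskian does not vanish at $P$. By (F2) and (F3) it lies in $F^wR_n$, where
$$w=\frac{rl}2\big((h+1)\tau+(h-1)\mu_i\big),\qquad n=r\Big(hl+3lm+\frac{r-1}2\Big).$$
Letting $h\to\infty$ gives $\tau_0\ge(\tau+\mu_i)/(2+m)$. Now let $\tau\to\tau_0$.
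\end{proof}

\begin{prop}\label{majorant}
There is a majorant $\phi$ with $v(\phi)\le6\int_0^\infty t\,\delta(t)\,dt$.
\end{prop}

\begin{proof}
Call a point $(u,\tau)\in[1,U]\times[0,\infty)$ \emph{good} if, for every $\epsilon\in(0,1)$ and all sufficiently divisible $n$, the series $F^{n(1-\epsilon)\tau}R_n$ is nonzero and its base divisor has degree at most $n(u-1+\epsilon)$. By (F2) the good points form a convex set. It contains the points $(U-d_i,\mu_i)$. By Lemma \ref{free} and (F1) it also contains the points $(1,\mu_i/(U-d_i))$.

Let $\phi$ be the least concave function on $[0,U]$ with $\phi(0)=0$ and $\phi(U-d_i)\ge\mu_i$ for all $i$. It takes its maximum $\mu_1$ at $U$, so it is a majorant. Its graph over $[1,U]$ is a polygon whose vertices are among the points above. Hence this graph consists of good points.

After multiplication by $F^0R_3$, the series in the definition of a good point becomes birational. The $j$-th power of a birational series with moving part of degree $d$ has dimension $jd+O(1)$. It follows that $\delta(t)\ge U-u$ whenever $1\le u\le U$ and $t<\phi(u)$. So $\delta(t)$ is at least the length of $\{u\in[1,U]:\phi(u)>t\}$, and Fubini's theorem gives the result.
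\end{proof}

\section{Linear series on algebraic curves}
Throughout this section we fix a weighted basis on $C$ and a majorant $\phi$. We prove two inequalities.

\begin{theorem}\label{curvehyp}
For every $C$ we have
$$v(\phi)\ge\frac{6(U^3-1)}{U(U+1)(U+2)}\,|\mu|^2.$$
\end{theorem}

\begin{theorem}\label{curve}
If $C$ is nonhyperelliptic, then $\lambda v(\phi)+N\ge\Lambda|\mu|^2$, where
$$\begin{array}{c|ccccc}
g&3&4&5&6&\ge7\\ \hline
\lambda&13/2&26/9&2&61/38&3/2\\
\Lambda&34&22&19&18&18
\end{array}$$
\end{theorem}

\subsection{A numerical criterion}
Let $U=u_1\ge\dots\ge u_g=1$ be numbers with $u_i\ge U-d_i$. For $s\in\{u_1,\dots,u_g\}$ put
$$u^{(s)}=\big(\min(u_i,s)\big)_{i=1}^g,\qquad v_s=3\int_1^U\min(u,s)^2\,du=3Us^2-2s^3-1.$$

\begin{lemma}\label{criterion}
Let $\lambda\ge0$, and let $Q(\mu)=\sum_b q_b\mu_b^2+2\sum_{a<b}q_{ab}\mu_a\mu_b$ be a quadratic form with all $q_{ab}\ge0$. Assume that for every $b$
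\begin{equation}\label{R}
q_b+2\sum_{a<b}q_{ab}\frac{u_a}{u_b}\le\Lambda,\qquad q_b+2\sum_{a>b}q_{ba}\le\Lambda,
\end{equation}
and that for every $s\in\{u_1,\dots,u_g\}$
$$T(s):=\lambda v_s+Q(u^{(s)})-\Lambda|u^{(s)}|^2\ge0.$$
Then $\lambda v(\phi)+Q(\mu)\ge\Lambda|\mu|^2$.
\end{lemma}

\begin{proof}
Put $\tilde\mu_i=\phi(u_i)\ge\mu_i$. For $b=1,\dots,g$ in turn, replace $\mu_b$ by $\tilde\mu_b$. At step $b$ the value of $Q-\Lambda|\cdot|^2$ changes by
\begin{equation}\label{step}
(\tilde\mu_b-\mu_b)\Big((q_b-\Lambda)(\tilde\mu_b+\mu_b)+2\sum_{a<b}q_{ab}\tilde\mu_a+2\sum_{a>b}q_{ba}\mu_a\Big).
\end{equation}
We have $\tilde\mu_a\le\tilde\mu_bu_a/u_b$ for $a<b$, and $\mu_a\le\mu_b$ for $a>b$. By \eqref{R} the change is at most $0$. So it suffices to prove the inequality for $\tilde\mu$.

The function $\phi$ is an infimum of affine functions with nonnegative coefficients. Hence $z\mapsto\phi(\sqrt z)^2$ is concave and nondecreasing. Interpolating it linearly at the points $u_i^2$, with value $0$ at $0$, we find $w_s\ge0$ such that
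$$\phi(u)^2\ge\sum_s w_s\min(u,s)^2,$$
with equality at each $u_i$. Therefore $v(\phi)\ge\sum w_sv_s$ and $\tilde\mu_a^2=\sum w_s(u_a^{(s)})^2$. The Cauchy--Schwarz inequality gives $\tilde\mu_a\tilde\mu_b\ge\sum w_su_a^{(s)}u_b^{(s)}$. Thus
$$\lambda v(\phi)+Q(\tilde\mu)-\Lambda|\tilde\mu|^2\ge\sum_s w_sT(s)\ge0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{curvehyp}]
By Clifford's theorem we may take $u_i=2g-2i+1$. By Lemma \ref{criterion} with $Q=0$, it suffices to bound $v_s/|u^{(s)}|^2$ for odd $s\le U$. Summing the squares gives $6|u^{(s)}|^2=v_s+3s^2+2s+1$. Also
$$v_s=(s^2+s+1)(s-1)+3s^2(U-s)\ge(s^2+s+1)(U-1),$$
with equality at $s=U$. Since $(3s^2+2s+1)/(s^2+s+1)$ is increasing, $v_s/|u^{(s)}|^2$ is smallest at $s=U$. Its value there is the stated constant.
\end{proof}

\subsection{Degrees and products}
From now on $C$ is nonhyperelliptic. Let $k\ge3$ be the least index such that $V_k$ defines a birational map. Let $\mathbb K$ be the field generated by the $\omega_i/\omega_1$ with $i<k$, and put $e=[\mathbb C(C):\mathbb K]\ge2$. If $e=2$, then $\mathbb K$ is not rational, so $k\ge4$.

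\begin{lemma}\label{degrees}
\begin{enumerate}
\item For $2\le i<g$ we have $d_i\ge2i-1$.
\item For $2\le i<k$ we have $d_i\ge e(i-1)$, and $d_i\ge2i$ if $e=2$. In particular $e(k-2)\le2g-2$, and $d_3\ge6$ if $k\ge4$.
\item If $g=6$ and $d_3=5$, then $k=3$ and $d_2\ge4$. If $g\ge7$ and $k\le4$, then $d_3\ge6$ and $d_4\ge8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is Clifford's theorem. For (2), the moving part of $V_i$ is pulled back from the curve with function field $\mathbb K$, which is irrational if $e=2$. For (3), a plane curve of degree at most $5$ has genus at most $6$. Equality holds only for smooth quintics, whose gonality is $4$. By Castelnuovo's bound, a nondegenerate curve of degree at most $7$ in $\mathbb P^3$ also has genus at most $6$.
\end{proof}

For $a\le b$ write
$$[ab]=(\mu_a+\mu_b)^2,\qquad\lo{ab}=\mu_a^2+3\mu_b^2=[ab]-2\mu_b(\mu_a-\mu_b)\le[ab].$$
Call a list of pairs, possibly with repetitions, \emph{admissible} if for every $t$ at most $\rho(t)$ of its members have weight at least $t$. For an admissible list we have $N\ge\sum[ab]$. Let $G_k$ be the following list of $3g-3$ pairs:
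$$(a,a)\quad(a\le g),\qquad(a,a+1)\quad(a\le g-1),\qquad\big(a,\max(a+2,k)\big)\quad(a\le g-2).$$

Suppose that $e\ge3$ and $g\ge5$. The space $W=R_1\cap\mathbb K\omega_1$ satisfies $3(\dim W-1)\le2g-2$, so $\dim W\le g-2$. In this case we denote by $l>k$ the least index such that $\omega_k$ and $\omega_l$ are linearly independent modulo $W$.

\begin{lemma}\label{products}
The list $G_k$ is admissible. It stays admissible after either of the following changes.
\begin{enumerate}
\item Suppose $e=2$. Delete $(k-1,k)$ if $k<g$, or $(g,g)$ if $k=g$, and add a second copy of $(k-1,k-1)$. If the image of $C$ under $V_3$ is irrational, one may add $(1,3)$ instead of this copy.
\item Suppose $e\ge3$ and $g\ge5$. For any set of indices $a$ with $2\le a<k$, replace $(a,k)$ by $(a-1,l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_i=\dim V_i^2$. If $i\ge3$ and the image of $C$ under $V_i$ has degree $d$, Castelnuovo's argument \cite[Chapter III, \S2]{ACGH} gives $h_i\ge i+\min(d,2i-3)$. Hence $h_i\ge2i-1$ always, $h_i\ge2i$ if the image is irrational, and $h_i\ge3i-3$ if $i\ge k$. Also $\dim V_{i-1}V_i\ge h_i-1$.

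Call the pairs with $a<k$ and $b\le k$ the \emph{head} of the list. We first show that the head is admissible. Since $V_{k-1}^2\subset\mathbb K\omega_1^2$, we may count the pairs with $b<k$ inside $V_{k-1}^2$, and the others modulo $\mathbb K\omega_1^2$.

For $b<k$ use the chain $V_1^2\subset V_1V_2\subset V_2^2\subset\dots\subset V_{k-1}^2$. Its $j$-th member has dimension at least $j$, and $V_aV_b$ is spanned by products of weight at least $\mu_a+\mu_b$. This proves what is needed for $G_k$. If $e=2$, the last member has one more dimension, which allows the second copy of $(k-1,k-1)$. If the image under $V_3$ is irrational, then the six products in $V_3^2$ are independent, and all later members of the chain have one more dimension. This allows $(1,3)$.

For $b=k$, the space $\omega_kV_a$ has dimension $a$ modulo $\mathbb K\omega_1^2$, because $\omega_k\notin\mathbb K\omega_1$. In case (2), the space $\omega_kV_{a-1}+\omega_lV_{a-1}$ also has dimension at least $a$ modulo $\mathbb K\omega_1^2$. Otherwise its two summands would have the same image. Then $\omega_l\equiv x\omega_k$ modulo $\mathbb K\omega_1$ for some $x\in\mathbb K$ with $xV_{a-1}=V_{a-1}$. Such an $x$ is constant, contrary to the choice of $l$.

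So the head is admissible, with or without the changes. This settles (1) for $k=g$, where the new list is its own head. In the other cases it settles all $t>\mu_{k-1}+\mu_k$.

Let $t\le\mu_{k-1}+\mu_k$. The changes do not affect the count, so we consider $G_k$. Let $i$ be the largest index with $\mu_i+\mu_{i+1}\ge t$; then $k-1\le i<g$. The pairs of weight at least $t$ are the $3i-1$ pairs with $a\le i$ and $b\le i+1$, and possibly $(i+1,i+1)$ and $(i,i+2)$. According as neither, only the first, only the second, or both of these occur, $\rho(t)$ is at least
$$h_{i+1}-1\ge3i-1,\qquad h_{i+1}\ge3i,\qquad h_{i+2}-3\ge3i,\qquad h_{i+2}-2\ge3i+1.$$
For the last two bounds we use that only three of the products spanning $V_{i+2}^2$ have both indices greater than $i$.
\end{proof}

\subsection{Proof of Theorem \ref{curve} in small genus}
Here we assume that $g\le7$, and we postpone the case $g\ge6$, $k\ge5$, $e=2$. By Lemma \ref{degrees}(2), Table \ref{tab} covers all other cases. We apply Lemma \ref{criterion} to
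$$Q=4|\mu|^2+\sum_{a<g}(\mu_a+\mu_{a+1})^2+Q',$$
with $u$ and $Q'$ as in the table.

\begin{table}[ht]
\centering\scriptsize
\renewcommand{\arraystretch}{1.4}
\setlength{\arraycolsep}{3pt}
$\begin{array}{c|l|l|l|l}
g&\text{case}&u_1,\dots,u_g&Q'&\lfloor T(s)\rfloor\\ \hline
3&&5,2,1&[13]&0,43,0\\ \hline
4&k=3&7,4,2,1&[13]+[24]&0,102,25,0\\
&k=4&7,4,1,1&\lo{14}+\lo{24}&3,117,0\\ \hline
5&k=3&9,6,4,2,1&[13]+[24]+[35]&14,161,109,25,1\\
&k=4&9,6,3,2,1&\lo{14}+[24]+[35]&4,175,64,25,1\\
&k=5&9,5,3,1,1&\lo{15}+\lo{25}+\lo{35}&105,185,69,1\\ \hline
6&d_3=5&11,7,6,4,2,1&[13]+[24]+[35]+[46]&94,211,171,100,20,0\\
&k=3,\ d_3\ge6,&11,8,5,4,2,1&[13]+[24]+[35]+[46]&31,246,158,100,20,0\\
&\quad\text{or }k=4,\ e=2&&&\\
&k=4,\ e\ge3\quad(*)&11,8,5,4,2,1&[14]+[24]+[35]+[46]&0,221,139,100,20,0\\
&k=5,\ e\ge3&11,8,5,2,2,1&\lo{15}+\lo{16}+\lo{26}+\lo{46}&4,192,119,0,0\\ \hline
7&k\le4&13,10,7,5,4,2,1&[14]+[24]+[35]+[46]+[57]&3,295,252,146,106,20,0\\
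&&&\qquad-3(\mu_4^2-\mu_5^2)&\\
&k=5,\ e\ge3,\ l=6&13,10,7,4,4,2,1&[15]+\lo{16}+\lo{26}+\lo{46}+[57]&3,232,174,22,20,0\\
&&&\qquad-\mu_6(\mu_5-\mu_6)&\\
&k=5,\ e\ge3,\ l=7&13,10,7,4,4,1,1&[15]+\lo{17}+\lo{27}+\lo{46}+\lo{57}&0,229,171,19,0\\
&k=6,\ e\ge3&13,10,7,4,1,1,1&\lo{16}+\lo{17}+\lo{27}+\lo{46}+\lo{57}&18,271,237,109,0
\end{array}$
\medskip
\caption{The last column gives the integer part of $T(s)$ as $s$ runs through the distinct $u_i$ in decreasing order.}\label{tab}
\end{table}

The inequalities $u_i\ge U-d_i$ follow from Lemma \ref{degrees} and $d_i\le d_{i+1}$, with one addition. If $g=7$, $k=5$ and $l=7$, then $W\cap V_6$ has dimension $5$, so $d_6\ge4e\ge12$.

Each row satisfies $Q(\mu)\le N$ by Lemma \ref{products}. For $g=6$, $k=4$, $e=2$ we use change (1) with the pair $(1,3)$, and $[14]\ge[34]$. For $g\ge6$, $k\ge5$ we use change (2) with $a=2,3$. Elsewhere we use $G_k$ itself, together with $[13]\ge[14]$ when $g=7$ and $k=3$.

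The last column is obtained by substitution. For example, in row $(*)$ we have $T(11)=\frac{61}{38}\cdot1330+2023-18\cdot231=0$. Condition \eqref{R} is read off from the table. It holds in every row and for every $b$, except for $b=4$ in row $(*)$. So only this row needs a further argument.

In row $(*)$, Lemma \ref{products}(2) allows us to replace $[24]$ by $\mu_1^2$, and independently $[34]$ by $\mu_2^2$. Let $Q^+$ be the maximum of the four resulting forms, so that $Q^+(\mu)\le N$. Each of the four satisfies \eqref{R} for $b\le3$. Hence the first three steps in the proof of Lemma \ref{criterion} do not increase $Q^+-18|\cdot|^2$. They lead to a vector
$$\mu'=(a,b,c,x,\mu_5,\mu_6),\qquad(a,b,c)=(\phi(11),\phi(8),\phi(5)),\quad x=\mu_4.$$
Put $z=\phi(4)$, $\alpha=\max(a-b-x,0)$ and $\beta=\max(b-c-x,0)$. Then
$$Q^+(\mu')-Q(\mu')\ge2z(\alpha+\beta).$$
By \eqref{step} and $\mu_5+\mu_6\le2x$, replacing $x$ by $z$ increases $Q-18|\cdot|^2$ by at most $(z-x)\epsilon$, where
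$$\epsilon=2(a+b+c)-9z-5x\le2\alpha+2\beta+(2\beta+x)+(6c-9z).$$
We have $c\le\frac54z$ and $b-c\le\frac35c\le\frac34z$. So $6c-9z\le-\frac32z$, while $2\beta+x\le\max(x,2(b-c))\le\frac32z$. Therefore $(z-x)\epsilon\le2z(\alpha+\beta)$.

Thus passing from $Q^+$ to $Q$ and replacing $x$ by $z$, taken together, do not increase the value. The rest of the proof of Lemma \ref{criterion} now applies to $Q$ unchanged.

\subsection{Proof of Theorem \ref{curve} in the remaining cases}
Now $g\ge6$ and $\Lambda=18$. Set $\mu_{g+1}=u_{g+1}=0$. For any list of pairs we can write
$$\sum\lo{ab}=\sum_i(9i+\beta_i)(\mu_i^2-\mu_{i+1}^2),\qquad9i+\beta_i=\#\{a\le i\}+3\,\#\{b\le i\}.$$
For $G_k$ with $k<g$ this gives
$$\beta_i=-3\ \ (i<k),\qquad\beta_i=3i-9\ \ (k\le i\le g-2),\qquad\beta_{g-1}=3g-13,\qquad\beta_g=3g-12.$$
For $k=g$ the only difference is that $\beta_{g-1}=-4$. Change (1) of Lemma \ref{products} makes $\beta_{k-1}=0$. If the added pair is $(1,3)$, it also makes $\beta_1=\beta_2=-2$ and $\beta_i=1$ for $3\le i\le k-2$.

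All lists used below contain $(1,2)$, $(2,3)$ and $(3,4)$. Hence $N$ is at least
$$Q=\sum_i(9i+\beta_i)(\mu_i^2-\mu_{i+1}^2)+2\sum_{i\le3}\mu_{i+1}(\mu_i-\mu_{i+1}),$$
and this remains true if some $\beta_i$ are decreased. We shall always arrange that $\beta_b-\beta_{b-1}\le9$, where $\beta_0=0$. This is \eqref{R} for $b\ge5$. For $b\le4$, the first inequality of \eqref{R} reads
$$\beta_b-\beta_{b-1}+2(u_{b-1}-u_b)/u_b\le9,$$
without the last term if $b=1$. This and the second inequality are immediate in each case below.

We choose lower bounds $\bar d_i\le d_i$ with $\bar d_1=0$ and $\bar d_g=\bar d_{g+1}=2g-2$. Put $u_i=U-\bar d_i$ for $i\le g$, and $\Delta_i=\bar d_{i+1}-\bar d_i$. The formula for $v_s$ telescopes as
$$v_{u_j}=\sum_{i\ge j}\Big((2\bar d_i+\bar d_{i+1})(u_i^2-u_{i+1}^2)+\Delta_i^2u_{i+1}\Big).$$
Therefore $T(u_j)=(\lambda-\frac32)v_{u_j}+\sum_{i\ge j}S_i$, where
\begin{gather*}
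S_i=\gamma_i(u_i^2-u_{i+1}^2)+\tfrac32\Delta_i^2u_{i+1}+\begin{cases}2\Delta_iu_{i+1}&(i\le3),\\0&(i>3),\end{cases}\\
\gamma_i=\tfrac32(2\bar d_i+\bar d_{i+1}-6i)+\beta_i.
\end{gather*}
For $g\ge7$ we take $\beta_g=9$, so that $S_g=0$. For $g=6$ we have $\beta_g=6$ and $S_g=-3$, which is compensated by $(\lambda-\frac32)v_{u_j}\ge\frac2{19}\cdot30>3$. So it remains to show that
\begin{equation}\label{tails}
S_j+S_{j+1}+\dots+S_{g-1}\ge0\qquad\text{for all }j.
\end{equation}

\textbf{Case 1}. Suppose that $g\ge6$, $k\ge5$ and $e=2$. We use change (1). For $2\le i<k$ take $\bar d_i=2i$. For $k\le i<g$ take $\bar d_i=2i-1$ and $\beta_i=3$.

If the image of $C$ under $V_3$ is irrational, we add the pair $(1,3)$. Then $(\gamma_1,\gamma_2,\gamma_3)=(-5,1,4)$ and $S_1+S_2+S_3=32U-320$.

If that image is rational, the map has degree at least $4$, and we may raise $\bar d_3$ to $8$. Then $(\gamma_1,\gamma_2)=(-6,3)$ and $S_1+S_2=40U-432$.

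In both situations $\gamma_i\ge0$ for $2\le i<g$. Since $U\ge11$, \eqref{tails} follows.

\textbf{Case 2}. Suppose that $g\ge8$, $k\ge5$ and $e\ge3$. Then $k\le g-2$ by Lemma \ref{degrees}(2). Take
$$\bar d_i=3i-3\quad(i<k),\qquad\bar d_i=\max(3k-6,2i-1)\quad(k\le i<g),$$
and $\beta_k=6$, $\beta_i=9$ for $i>k$. We find
$$S_1=9-\tfrac{51}2U,\qquad S_2=\tfrac32U-36,\qquad S_3=\tfrac{57}2U-243.$$
If $k\ge6$, then $\gamma_i\ge6$ for $4\le i<g$. If $k=5$, then $u_4=u_5$, $S_5=6(u_5^2-u_6^2)-6$, and $\gamma_i\ge6$ for $6\le i<g$. In either situation $S_4,\dots,S_{g-1}$ are nonnegative, with sum at least $6(U-9)^2-12$. As $U\ge15$, both $S_3$ and $S_2+S_3$ are positive, and
$$S_1+\dots+S_{g-1}\ge6(U-9)^2+\tfrac92U-282\ge\tfrac32.$$

\textbf{Case 3}. Suppose that $g\ge8$ and $k\le4$. The list $G_4$ is admissible, also when $k=3$. Take $(\bar d_2,\bar d_3,\bar d_4)=(3,6,8)$. For $5\le i<g$ take $\bar d_i=2i-1$ and $\beta_i=6$. Then $S_1$ and $S_2$ are as in Case 2, and $S_3=10(U-8)$. Moreover $\gamma_i=\frac92$ for $4\le i\le g-2$ and $\gamma_{g-1}=3$, so
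$$S_4+\dots+S_{g-1}\ge\tfrac92(U-8)^2-9.$$
This gives \eqref{tails} for $j\ge2$.

For $j=1$ we improve $Q$. Since $(1,4)\in G_4$, we may add $2\mu_4(\mu_1-\mu_4)$ to it. Condition \eqref{R} still holds: for $b=4$ it becomes $15+20/(U-8)\le18$. No $T(s)$ decreases, and $T(U)$ increases by $16(U-8)$. Hence
$$T(U)\ge\tfrac92(U-8)^2+2U-244\ge\tfrac{13}2.$$
The proof of Theorem \ref{curve} is complete.\qed

\section{Relative Noether inequalities}
\begin{assumption}\label{as}
In this section:
\begin{itemize}
\item $f\colon X\to Y$ is a surjective morphism from a smooth 3-fold to a smooth surface, whose general fiber is a connected curve of genus $g\ge2$;
\item $a\colon Y\to A$ is a morphism to an abelian variety, generically finite onto its image;
\item $H$ is very ample on $A$, $B=f^*a^*H$ and $M=K_X+4B$;
\item $G$ is an ample divisor on $X$.
\end{itemize}
\end{assumption}

By Koll\'ar's vanishing theorem \cite{Kol}, $(af)_*\omega_X\otimes H^j$ has no higher cohomology for $j>0$. Its support is a surface, so it is $0$-regular, hence globally generated, for $j=3$. It follows that $H^0(M)\to H^0(K_C)$ is surjective for a general fiber $C$, and that $|M|$ defines a generically finite map.

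The following lemma replaces the Riemann--Roch formula for $h^0(2K_X)$, whose correction terms have the wrong sign for us when the minimal model is not Gorenstein.

\begin{lemma}\label{quadrics}
Let $E\subset H^0(2M)$ be the span of the products of two sections of $M$. Then
$$2\dim E\le\vol(K_X+8B)+6h^0(M)+6q(X).$$
\end{lemma}

\begin{proof}
Take a smooth modification $X'$ of $X$ on which the moving part $|L|$ of $|M|$ is free. Then $L$ is nef and big. Let $S\in|L|$ be general, and let $\Gamma$ be its intersection with a second general member. Both are smooth and irreducible. Kawamata--Viehweg vanishing gives $q(S)=q(X)$. Writing $p=h^0(M)$ and $q=q(X)$, we obtain $h^0(S,L)\le p+q$ and $h^0(\Gamma,L)\le p+2q$.

For a divisor $D$ on $\Gamma$ put $r(D)=h^0(\Gamma,D)-h^0(\Gamma,D-L)$. The restriction sequences give
$$\dim E\le h^0(X',2L)\le p+h^0(S,L)+h^0(\Gamma,L)+r(2L)\le3p+3q+r(2L).$$
The number $r(D)$ is the rank of restriction to a general member of $|L|_\Gamma|$. So it does not decrease when an effective divisor is added to $D$. Now $K_\Gamma-L=(K_{X'}+L)|_\Gamma$ is linearly equivalent to $2L-4B$ plus an effective divisor. Hence
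$$r(K_\Gamma-L)\ge r(2L-4B)\ge r(2L)-4BL^2.$$
Riemann--Roch on $\Gamma$ gives $r(2L)+r(K_\Gamma-L)=L^3$. Therefore
$$2r(2L)\le L^3+4BL^2\le(L+4B)^3\le\vol(K_X+8B).\qedhere$$
\end{proof}

Choose a general curve $D\in|a^*H|$. By Bertini's theorem, $D$ and $X_1=f^*D$ are smooth and irreducible. Choose a very general point $y\in D$ and local coordinates $z_1,z_2$ at $y$ with $D=\{z_1=0\}$. Put $C=f^{-1}(y)$. Since $Y$ has maximal Albanese dimension, there is a section $\eta$ of $K_Y+4a^*H$ with $\eta(y)\ne0$. It identifies $M|_C$ with $K_C$.

Near $y$ the sheaf $f_*\mathcal O_X(nM)$ is a vector bundle with fiber $R_n$. So a nonzero section of $nM$ has a Taylor expansion $\sum s_\alpha z^\alpha$. Its \emph{leading exponent} is the lexicographically least $\alpha$ with $s_\alpha\ne0$. This exponent and its coefficient $s_\alpha\in R_n$ do not depend on the trivialization. Let $V_{n,\alpha}\subset R_n$ be the subspace formed by $0$ and the leading coefficients of the sections with leading exponent $\alpha$. Then
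$$h^0(nM)=\sum_{\alpha\in\mathbb Z_{\ge0}^2}\dim V_{n,\alpha},\qquad V_{1,0}=R_1,\qquad V_{n,\alpha}V_{n',\alpha'}\subset V_{n+n',\alpha+\alpha'}.$$

\begin{lemma}\label{leading}
\begin{enumerate}
\item If $\alpha\ge\alpha'$ in each coordinate, then $V_{n,\alpha}\subset V_{n,\alpha'}$.
\item $\Wr(V_{n,\alpha^1},\dots,V_{n,\alpha^r})\subset V_{rn+\binom r2,\,\alpha^1+\dots+\alpha^r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) To lower $\alpha_1$, divide by the equation of $X_1$ and multiply by a section of $a^*H$ that does not vanish at $y$.

To lower $\alpha_2$ we differentiate in the parameter, as in \cite{EKL}. Fix $n$ and $\alpha_1$. Restricting $H^0(nM-\alpha_1X_1)$ to $X_1$ gives a finite dimensional space $J$ of sections of a vector bundle on an open subset of $D$. Let $J_j(x)\subset J$ consist of the sections vanishing to order at least $j$ at $x$. As $y$ is very general, $\dim J_j(x)$ is constant near $y$. So an element of order exactly $j\ge1$ at $y$ extends to a holomorphic family $(z_2-x)^jw(z_2,x)\in J_j(x)$. Its derivative with respect to $x$ at $x=0$ lies in $J$. It has order $j-1$ and leading coefficient $-j\,w(0,0)$.

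(2) The map $\partial\colon h\mapsto dh\wedge f^*\eta$ is a derivation $\mathcal O_X\to\mathcal O_X(M)$. It kills functions from $Y$ and restricts to $d$ on $C$. For $s_1,\dots,s_r\in H^0(nM)$, form $\det(\partial^{j-1}s_i)$ in local trivializations of $M$. By the usual transformation rules for Wronskians, these determinants define a section of $(rn+\binom r2)M$. This operation is $\mathcal O_Y$-multilinear and induces the ordinary Wronskian on $C$. So, if the Wronskian of the leading coefficients is nonzero, it is the leading coefficient of this section, and the exponents add.
\end{proof}

\begin{theorem}\label{relative}
Under Assumption \ref{as}, let $\lambda,\kappa,\Lambda\ge0$. Suppose that $\lambda v(\phi)+\kappa N\ge\Lambda|\mu|^2$ for all weighted bases and majorants on a general fiber $C$. Then
$$2(\Lambda-3\kappa)h^0(M)\le(\lambda+\kappa)\vol(K_X+8B)+6\kappa q(X)+2\Lambda\varepsilon,$$
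where
$$\varepsilon=g\Big(2+\frac{MG^2}{BG^2}+\frac{MBG}{CG}\Big).$$
\end{theorem}

\begin{proof}
For $0<\theta<1$ and $t\ge0$ put
$$\alpha(t,\theta)=\big(\lceil t\theta\rceil,\lceil t(1-\theta)\rceil\big),\qquad F_\theta^tR_n=V_{n,\alpha(t,\theta)}.$$
By Lemma \ref{leading}, each $F_\theta$ satisfies (F1)--(F3). Write $\mu_\theta$, $\rho_\theta$, $N_\theta$ and $\delta_\theta$ for the associated data, and $\phi_\theta$ for the majorant given by Proposition \ref{majorant}. The map $(t,\theta)\mapsto(t\theta,t(1-\theta))$ has Jacobian of absolute value $t$. So for any nonnegative function $m$ on $\mathbb Z_{\ge0}^2$,
\begin{equation}\label{polar}
\sum_{\alpha_1,\alpha_2\ge1}m(\alpha)=\int_0^1\!\!\int_0^\infty t\,m(\alpha(t,\theta))\,dt\,d\theta.
\end{equation}
We use this formula three times.

First, take $m(\alpha)=\dim V_{n,\alpha}$, replace $t$ by $nt$, and let $n\to\infty$. Fatou's lemma gives
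$$\vol(M)\ge\int_0^1\Big(6\int_0^\infty t\,\delta_\theta(t)\,dt\Big)d\theta.$$
The term in parentheses is at least $v(\phi_\theta)$.

Second, let $E_\alpha\subset R_2$ be the spaces of leading coefficients of $E$. They contain $V_{1,\alpha'}V_{1,\alpha''}$ whenever $\alpha'+\alpha''=\alpha$. By Lemma \ref{leading}(1), the same holds whenever $\alpha'+\alpha''\ge\alpha$. So $\dim E_{\alpha(t,\theta)}\ge\rho_\theta(t)$, and in
$$2\dim E\ge\int_0^1\Big(\int_0^\infty2t\dim E_{\alpha(t,\theta)}\,dt\Big)d\theta$$
the term in parentheses is at least $N_\theta$.

Third, take $m(\alpha)=\dim V_{1,\alpha}$. Then \eqref{polar} equals $\frac12\int_0^1|\mu_\theta|^2d\theta$. If $V_{1,(j,0)}\neq0$, then $M-jX_1$ is effective, so $j\le MG^2/BG^2$. If $V_{1,(0,j)}\ne0$, then $M|_{X_1}-jC$ is effective, so $j\le MBG/CG$. Hence the exponents omitted from \eqref{polar} contribute at most $\varepsilon$ to $h^0(M)$.

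Applying the hypothesis for each $\theta$, we obtain
$$\lambda\vol(M)+2\kappa\dim E\ge\Lambda\int_0^1|\mu_\theta|^2\,d\theta\ge2\Lambda\big(h^0(M)-\varepsilon\big).$$
We conclude by Lemma \ref{quadrics} and $\vol(M)\le\vol(K_X+8B)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{hyp}}
We first prove the inequalities. After passing to a smooth model, the Albanese map factors as $X\to Y\to A$ as in Assumption \ref{as}. Put $q=\dim A\ge2$.

Following Pardini \cite{Pa}, let $\pi_d\colon X_d\to X$ be the base change by multiplication by $d$ on $A$. It is a connected \'etale cover of degree $d^{2q}$, and it is fibered by the same curves. Let $B_d$ be the pull-back of $H$ under the new map $X_d\to A$. Put $M_d=K_{X_d}+4B_d$ and $G_d=\pi_d^*G$. Since $d^2B_d\equiv\pi_d^*B$, continuity of the volume gives
$$\vol(K_{X_d}+8B_d)=d^{2q}\vol(K_X+8d^{-2}B)=d^{2q}\big(\vol(K_X)+o(1)\big).$$
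For the same reason, the term $\varepsilon$ for $X_d$ is $O(d^2)+O(d^{2q-2})=o(d^{2q})$.

As $X$ has Albanese dimension two, generic vanishing \cite{GL} gives $q(X_d)=o(d^{2q})$; see \cite[Theorem 6.1]{Zh1}. Hence
$$h^0(M_d)\ge h^0(K_{X_d})\ge\chi(\omega_{X_d})-q(X_d)=d^{2q}\big(\chi(\omega_X)+o(1)\big).$$
Apply Theorem \ref{relative} to $X_d$, with $\Lambda>3\kappa$, and let $d\to\infty$. We get
$$\vol(K_X)\ge\frac{2(\Lambda-3\kappa)}{\lambda+\kappa}\,\chi(\omega_X).$$
With $\kappa=1$ and $(\lambda,\Lambda)$ from Theorem \ref{curve}, the coefficient is $c_g$. With $(\lambda,\kappa)=(1,0)$ and $\Lambda$ from Theorem \ref{curvehyp}, it is the coefficient in Theorem \ref{hyp}.

It remains to give the examples. Let $A$ be an abelian surface and $L$ a very ample line bundle on it. The first two constructions are families of deformations of negative weight, in the sense of Pinkham \cite{Pi}. For hyperelliptic fibers, compare the double covers of Hu and Zhang in \cite[\S9]{Zh3}.

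\begin{example}\label{ex1}
Let $2\le r<s$ be coprime, with $g=\frac12(r-1)(s-1)\ge2$. Choose $\sigma\in H^0(L^{rs})$ with smooth zero divisor. Consider the $\mathbb P(1,r,s)$-bundle over $A$ whose coordinates $t,x,y$ take values in $\mathcal O_A,L^r,L^s$. Let $f\colon X\to A$ be the hypersurface
$$y^r=x^s+\sigma t^{rs}.$$
It is smooth, and $f$ is smooth along the section $\Sigma=\{t=0\}$.

Put $t=1$. The forms $x^{i-1}y^{j-r}dx$ with $i,j\ge1$ and $\ell=rs-ri-sj>0$ give a basis of the canonical forms on every fiber. So $f_*\omega_X=\bigoplus L^\ell$. As $R^1f_*\omega_X=\mathcal O_A$, we get $q(X)=2$ and $\chi(\omega_X)=\frac12\sum\ell^2\cdot L^2$. In particular $f$ is the Albanese fibration.

The form with $i=j=1$ shows that $K_X=(2g-2)\Sigma+(2g-1)f^*L$. By adjunction, $\Sigma|_\Sigma\equiv-L$ and $K_X|_\Sigma\equiv L$. Hence $K_X$ is nef, $K_X^3=((2g-1)^3-1)L^2$, and
$$\frac{K_X^3}{\chi(\omega_X)}=\frac{2\big((2g-1)^3-1\big)}{\sum\ell^2}.$$

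For $(r,s)=(2,2g+1)$ the $\ell$ are $1,3,\dots,2g-1$, and equality holds in Theorem \ref{hyp}. For $(r,s)=(3,4),(3,5),(3,7)$ the genus is $3,4,6$, and the $\ell$ are
$$(1,2,5),\qquad(1,2,4,7),\qquad(1,2,4,5,8,11).$$
The ratios are $\frac{124}{15}$, $\frac{342}{35}$ and $\frac{380}{33}$. These fibers are nonhyperelliptic, because $x$ and $y$ are ratios of canonical forms.
\end{example}

\begin{example}
In the same way, take the hypersurface $xy^3=x^5+\sigma t^{15}$ in a $\mathbb P(1,3,4)$-bundle, where $\sigma\in H^0(L^{15})$ has smooth zero divisor. The locus $t=0$ consists of two disjoint sections, $\Sigma=\{y^3=x^4\}$ and $\Sigma'=\{x=0\}$. The 3-fold $X$ is smooth, and $f$ is smooth along both sections; along $\Sigma'$ a fiber coordinate is $t^4/y$.

The form $dx/(xy^2)$ gives $K_X=7\Sigma+\Sigma'+8f^*L$, so $g=5$. Its products with $1,x,y,x^2,xy$ form a basis on every fiber. Hence the general fiber is nonhyperelliptic, and
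$$f_*\omega_X=L^8\oplus L^5\oplus L^4\oplus L^2\oplus L.$$
So $q(X)=2$ and $\chi(\omega_X)=55L^2$. Adjunction gives $\Sigma|_\Sigma\equiv-L$ and $\Sigma'|_{\Sigma'}\equiv-4L$. Thus $K_X$ is nef, and
$$K_X^3=\Big(8^3-1+\frac{8^3-4^3}4\Big)L^2=623L^2.$$
\end{example}

\begin{example}
Let $g\ge7$. Let $A'\to A$ be a connected \'etale double cover, and let $E$ be an elliptic curve. Let $Z$ be the quotient of $E\times A'$ by the free involution that acts as $-1$ on $E$ and as the deck transformation on $A'$. Then $q(Z)=2$, the Chern classes of $Z$ are numerically trivial, and $h\colon Z\to A$ is an elliptic bundle with zero section $\Sigma$.

For $L$ sufficiently ample, $P=(g-1)\Sigma+h^*L$ is ample and $2P$ is very ample. Let $X\to Z$ be the double cover defined by $P$ and a smooth member of $|2P|$. Then $K_X$ is ample, $q(X)=2$, and
$$K_X^3=2P^3,\qquad\chi(\omega_X)=\chi(Z,K_Z+P)=\frac16P^3.$$
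So $K_X^3=12\chi(\omega_X)$. The Albanese fiber is a bielliptic curve of genus $g$. It is nonhyperelliptic by the Castelnuovo--Severi inequality.
\end{example}

This completes the proofs of Theorems \ref{main} and \ref{hyp}.

\end{document}
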